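\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of the two term Kuznecov sum formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N(\lambda)$ be the sum of the squared periods, over a submanifold $H \subset M$ of codimension $k$, of the Laplace eigenfunctions of frequency at most $\lambda$. We give a short proof of the two term formula of Wyman and Xi,
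\[
	N(\lambda) \sim C_{H,M}\lambda^k + Q(\lambda)\lambda^{k-1} + o(\lambda^{k-1}) + C.
\]
The proof computes the $L^2$ norm of a wave emitted by $H$, using geometrical optics away from caustics. It applies to every smooth pair $(M,H)$ and gives $Q$ as an integral over the lengths of conormal loops.

When there are countably many such lengths, the integral is the series of Wyman and Xi. We show by an example that the series does not give the right second term for all $H$, and we determine exactly when it does.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed smooth Riemannian manifold and $H$ a closed embedded submanifold of codimension $k \geq 1$. Fix an orthonormal basis of eigenfunctions, $\Delta_g e_j = -\lambda_j^2 e_j$, and set
\[
	N(\lambda) = \sum_{\lambda_j \leq \lambda} \left| \int_H e_j \, dV_H \right|^2.
\]
Such sums go back to the work of Kuznecov \cite{Kuz} and Bruggeman \cite{Brug} on automorphic forms. For general metrics, Zelditch \cite{Zel} showed that
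\[
	N(\lambda) = C_{H,M}\lambda^k + O(\lambda^{k-1}), \qquad C_{H,M} = (2\pi)^{-k}\vol(H)\vol(B^k),
\]
with $B^k$ the Euclidean unit ball. When $H$ is a point, Safarov \cite{Safarov, SV} found a second term, which oscillates and is governed by geodesic loops. Wyman and Xi \cite[Theorem 1.2]{WX} extended this to submanifolds, writing the second term as a series indexed by the lengths of geodesics normal to $H$ at both ends. Kaloshin, Wyman, and Xi \cite{KWX} then showed that this term vanishes for generic metrics. Chang \cite{Chang} treated the case of a null set of looping directions and removed an additive constant from the formula in that case.

This paper gives a simpler proof of the theorem of Wyman and Xi. One point about its statement must be made first. The arXiv text of \cite{WX}, whose numbering we follow, puts no restriction on $H$, while \cite{KWX, Chang} quote its results under the hypothesis that the set of looping times is countable. \emph{With no hypothesis at all, the formula with the series is false} (Proposition \ref{counterexample}), so we do not prove it in that literal form. We prove it for every $H$ with the series replaced by an integral, and we deduce the version with the series in every case in which it is true, the countable case included.

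\subsection{Statement of Results}\label{statements}

\noindent\textbf{Notation.} We write $P = \sqrt{-\Delta_g}$ and $\widehat h(\tau) = \int e^{-it\tau}h(t)\,dt$. As in \cite{WX}, the relation $N(\lambda) \sim Z(\lambda) + o(\lambda^\alpha)$ means that
\[
	Z(\lambda - \epsilon(\lambda)) - o(\lambda^\alpha) \leq N(\lambda) \leq Z(\lambda + \epsilon(\lambda)) + o(\lambda^\alpha)
\]
for some function $\epsilon(\lambda)$ decreasing to $0$.

Let $S = SN^*H$ be the unit conormal bundle. Its measure $dz$ is the product of $dV_H$ and surface measure on the fibers (counting measure if $k = 1$). Put
\[
	c = (2\pi)^{-k}|S| = kC_{H,M}.
\]
Let $G^t$ be the geodesic flow, and let $E(t,z) \in M$ be the base point of $G^t z$ for $z \in S$. Fix $r_0 > 0$ so small that $E$ maps $(0,r_0) \times S$ diffeomorphically onto the punctured tube $\{0 < \dist(x,H) < r_0\}$, with $\dist(E(t,z),H) = t$.

A time $t$ is \emph{focal} for $z$ if $dE_{(t,z)}$ has a kernel, and its multiplicity is the dimension of that kernel. The focal times of each $z$ are isolated. Counting with multiplicity, let $m(t,z)$ be the number of focal times in $(0,t]$ if $t \geq 0$, and minus the number in $(t,0]$ if $t < 0$. Define
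\[
	S\Sigma_t = \{ z \in S : G^t z \in S \text{ and } dG^t(T_z S) = T_{G^t z}S \}.
\]
For $z \in S\Sigma_t$, let $J_t(z) > 0$ be the Jacobian of $dG^t : T_z S \to T_{G^t z}S$, and let $\sigma_t(z) = m(t,z)$. By the homogeneity of the flow, $S\Sigma_t$ and $J_t$ agree with the objects in \cite{WX}. So does $i^{\sigma_t}$; see Remark \ref{maslov}.

The times at which an orbit meets $S$ are $r_0$-separated. Hence
\begin{equation}\label{nu def}
	\int h \, d\nu = (2\pi)^{-k} \int_S \ \sum_{t \,:\, z \in S\Sigma_t} h(t)\, i^{\sigma_t(z)} \sqrt{J_t(z)} \, dz
\end{equation}
defines a complex Radon measure $\nu$ on $\R$, equal to $c\delta_0$ on $(-r_0,r_0)$. Its atoms are
\[
	q(t) = \nu(\{t\}) = (2\pi)^{-k} \int_{S\Sigma_t} i^{\sigma_t}\sqrt{J_t} \, dz.
\]
Let $\mathcal T$ be the countable set of $t \neq 0$ with $|S\Sigma_t| > 0$, and let $\nu_0$ be the atomic part of $\nu$. We consider
\[
	Q(\lambda) = \int_{t \neq 0} \frac{e^{-it\lambda}}{-it} \, d\nu(t), \qquad Q_0(\lambda) = \sum_{t \in \mathcal T} e^{-it\lambda}\frac{q(t)}{-it}.
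\]
Both are Fourier transforms of tempered distributions, by Proposition \ref{positivity}. The series $Q_0$ is the function called $Q$ in \cite{WX}.

\begin{theorem}\label{main}
For every $(M,H)$, the distribution $Q$ is a bounded real function, $c\lambda + Q(\lambda)$ is increasing, and there is a constant $C$ such that
\begin{equation}\label{main formula}
	N(\lambda) \sim C_{H,M}\lambda^k + Q(\lambda)\lambda^{k-1} + o(\lambda^{k-1}) + C.
\end{equation}
\end{theorem}

If the set of looping times $\{t : G^t S \cap S \neq \emptyset\}$ is countable, then $\nu = \nu_0$ and $Q = Q_0$, so this is the theorem of Wyman and Xi. The next result settles the status of the series in general.

\begin{theorem}\label{series}
For every $(M,H)$, the distribution $Q_0$ is a bounded real function and $c\lambda + Q_0(\lambda)$ is increasing. The formula
\begin{equation}\label{series formula}
	N(\lambda) \sim C_{H,M}\lambda^k + Q_0(\lambda)\lambda^{k-1} + o(\lambda^{k-1}) + C
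\end{equation}
holds for some constant $C$ if and only if
\begin{equation}\label{decay}
	\lim_{\lambda \to +\infty} \int e^{-it\lambda} h(t) \, d(\nu - \nu_0)(t) = 0 \qquad \text{for all } h \in C_c^\infty(\R).
\end{equation}
In all cases, \eqref{series formula} holds as $\lambda \to \infty$ within a set of density one.
\end{theorem}

The proof in \cite{WX} pairs the wave $e^{-itP}\delta_H$ with $\delta_H$. This takes place on $H$, which for $k \geq 2$ is a caustic for the very loops that matter. That proof needs a microlocal splitting and two Hessian rank computations. It also uses the Hadamard parametrix with second order stationary phase, a family of first return operators, and a refined Tauberian theorem from \cite{SV}.

We instead compute the norm of $\widehat h(P - \lambda)\delta_H$ in $L^2(M)$. Caustics have measure zero and can be discarded by unitarity, so only ordinary WKB waves remain. The result is an integral of squares, which is why $c\lambda + Q$ is increasing. The subprincipal term vanishes by finite propagation speed, and the Tauberian step takes a few lines. The only microlocal input is the classical WKB expansion of a single branch (Lemma \ref{wkb}). No result of \cite{WX} or \cite{Zel} is used.

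Several ingredients have earlier sources. Integrating over a return time that varies with the direction, as in \eqref{nu def}, is Safarov's formulation. The reduction of an oscillatory integral to the set where its phase is flat appears in \cite{SV, WX}. Discarding a small set of directions by a short time estimate goes back to Ivrii \cite{Ivrii}, and is applied to looping directions in \cite{Chang}; we apply it to focal points. Sums of WKB branches away from caustics are standard in multivalued optics \cite{SMM}. Subprincipal terms are removed by parity or reality arguments in \cite{DG, WX}, and our variant is the computation behind the transmission condition \cite[\S 18.2]{Hor}. The Tauberian step is a form of the monotonicity argument of \cite[Appendix B]{SV}.

Theorem \ref{main} is reduced to three propositions in Section \ref{TAUBERIAN}, and these are proved in Sections \ref{ZERO} and \ref{BRANCHES}. Sections \ref{SERIES} and \ref{REST} contain the other proofs and are not needed for Theorem \ref{main}.

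\subsection{Implications of the main results}\label{implications}

The criteria for a true equality in \cite[Theorems 1.3 and 1.4]{WX} take the following form. The first follows Sogge and Zelditch \cite{SZ}; for the second, compare \cite{Chang}.

\begin{corollary}\label{equality}
If $|\nu|([-T,T]) = o(T)$ as $T \to \infty$, then $Q$ is uniformly continuous and \eqref{main formula} holds with `$=$' in place of `$\sim$'. If $\bigcup_{t \neq 0} S\Sigma_t$ has measure zero, then moreover $Q = 0$.
\end{corollary}

\subsection{Examples}\label{examples}

Let $M = \R^2/2\pi\Z^2$. If $H$ is the unit circle, each diameter has one focal point and $J_{\pm 2} = 1$ on it. Thus $q(\pm 2) = \pm i$, and the diameters contribute $-\cos 2\lambda$ to $Q$. This agrees with the Bessel function computation in \cite[\S 1.3]{WX}.

The same torus shows that $Q$ cannot always be replaced by $Q_0$.

\begin{proposition}\label{counterexample}
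There is a smooth closed one-dimensional submanifold of $\R^2/2\pi\Z^2$ for which \eqref{series formula} fails for every $C$.
\end{proposition}

In the example, a set of loops of positive measure has lengths with a singular continuous distribution. This possibility is omitted in the proof of \cite[Lemma 5.5]{WX}, where a measure is split into an atomic part and an absolutely continuous part.

\section{Proof of Theorem \ref{main}}\label{TAUBERIAN}

Fix $h_0 \in C_c^\infty((0,r_0))$ with $h_0 \geq 0$ and $2\pi\int h_0^2 = 1$, and let $\rho = |\widehat h_0|^2$. Then $\rho$ is an even, nonnegative Schwartz function with $\rho(0) > 0$, $\int\rho = 1$, and $\supp\widehat\rho \subset (-r_0,r_0)$. The function $N$ vanishes for $\lambda < 0$, and it grows polynomially because $\delta_H = dV_H$ lies in some Sobolev space.

The first proposition gives the smoothed main term.

\begin{proposition}\label{main term}
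As $\lambda \to +\infty$, we have $\rho * dN(\lambda) = c\lambda^{k-1} + O(\lambda^{k-3})$.
\end{proposition}

The other two describe $dN$ on intervals of bounded length.

\begin{proposition}\label{positivity}
The measures $\nu$ and $\nu_0$ are tempered distributions, and their Fourier transforms $\mu = \widehat\nu$ and $\mu_0 = \widehat\nu_0$ are positive measures.
\end{proposition}

\begin{proposition}\label{local}
For each $h \in C_c^\infty(\R)$, as $\lambda \to +\infty$,
\[
	\lambda^{1-k}\int |\widehat h(\tau - \lambda)|^2 \, dN(\tau) = \int |\widehat h(\tau - \lambda)|^2 \, d\mu(\tau) + o(1).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: Bounds.} By definition, $Q' = \mu - c$. Since $\nu = c\delta_0$ near $\supp\widehat\rho$, we have $\rho * \mu = c$ and $\rho * Q = 0$. Hence $F(\lambda) = c\lambda + Q(\lambda)$ is a real increasing function with $dF = \mu$ and $\rho * F = c\lambda$. As $\rho \geq 0$ and $\rho(0) > 0$, the identity $\rho * \mu = c$ and Proposition \ref{main term} give
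\begin{equation}\label{unit bounds}
	\mu([\lambda,\lambda+1]) \lesssim 1, \qquad N(\lambda+1) - N(\lambda) \lesssim (1 + |\lambda|)^{k-1}.
\end{equation}
The first bound shows that $Q = F - \rho * F$ is bounded.

\emph{Step 2: General test functions.} We claim that for every Schwartz function $f$,
\begin{equation}\label{L}
	L_\lambda(f) := \lambda^{1-k} f * dN(\lambda) - f * \mu(\lambda) \to 0.
\end{equation}
By \eqref{unit bounds}, $|L_\lambda(f)| \lesssim \sup_s (1 + |s|)^{k+1}|f(s)|$ uniformly in $\lambda \geq 1$, so it is enough to check a dense set of $f$. Polarizing Proposition \ref{local} gives \eqref{L} whenever $\widehat f$ is the convolution of two functions in $C_c^\infty(\R)$. These $f$ span a dense subspace.

\emph{Step 3: Unsmoothing.} Since $\rho * dN$ decays rapidly at $-\infty$, integrating Proposition \ref{main term} gives
\[
	\rho * N(\lambda) = C_{H,M}\lambda^k + C + o(\lambda^{k-1})
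\]
for some $C$. Let $\psi \in C_c^\infty(\R)$ be a probability density. The function $f(s) = \int_{-\infty}^s (\psi - \rho)$ is Schwartz, and
\[
	f * dN = \psi * N - \rho * N, \qquad f * \mu = \psi * F - c\lambda.
\]
So \eqref{L} reads
\[
	\psi * N(\lambda) = C_{H,M}\lambda^k + C + \lambda^{k-1}\big(\psi * F(\lambda) - c\lambda\big) + o(\lambda^{k-1}).
\]
If $\supp\psi \subset [-\epsilon,0]$, then $N(\lambda) \leq \psi * N(\lambda)$ and $\psi * F(\lambda) \leq F(\lambda + \epsilon)$. If $\supp\psi \subset [0,\epsilon]$, the reverse inequalities hold with $F(\lambda - \epsilon)$. Therefore, for each fixed $\epsilon > 0$,
\begin{equation}\label{sandwich}
	F(\lambda - \epsilon) - o(1) \leq \frac{N(\lambda) - C_{H,M}\lambda^k - C}{\lambda^{k-1}} + c\lambda \leq F(\lambda + \epsilon) + o(1).
\end{equation}
By a diagonal argument, this remains true with $\epsilon = \epsilon(\lambda)$ decreasing to $0$ slowly enough. Finally, if $Z(\lambda) = C_{H,M}\lambda^k + Q(\lambda)\lambda^{k-1} + C$, then uniformly for $|s| \leq 1$,
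\[
	Z(\lambda + s) = C_{H,M}\lambda^k + C + \lambda^{k-1}\big(F(\lambda + s) - c\lambda\big) + O(\lambda^{k-2}).
\]
Thus \eqref{sandwich}, for all $\epsilon > 0$, is equivalent to \eqref{main formula}.
\end{proof}

\section{Proof of Theorem \ref{series}}\label{SERIES}

Step 1 above applies equally to $\nu_0$, $\mu_0$, and $Q_0$, which proves the first assertion. For $\widehat f \in C_c^\infty(\R)$,
\begin{equation}\label{difference}
	f * (\mu - \mu_0)(\lambda) = \int e^{-it\lambda}\widehat f(-t) \, d(\nu - \nu_0)(t).
\end{equation}
If \eqref{decay} holds, then \eqref{L} holds with $\mu_0$ in place of $\mu$ for these $f$, and so by density for all Schwartz $f$. Step 3 then gives \eqref{series formula}.

In general, $\nu - \nu_0$ has no atoms, so \eqref{difference} tends to $0$ in Ces\`aro mean by Wiener's theorem. Take a sequence $f_j$ with $\widehat f_j \in C_c^\infty(\R)$ which is dense in Schwartz space. The function $\sum_j 2^{-j}\min(1,|f_j * (\mu - \mu_0)|)$ tends to $0$ in mean, and hence along a set of density one. The preceding argument applies unchanged to $\lambda$ in this set.

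For the converse, note that $\int_\lambda^{\lambda+1}(F(\tau + \epsilon) - F(\tau - \epsilon))\,d\tau = O(\epsilon)$ uniformly in $\lambda$, by \eqref{unit bounds}. So \eqref{main formula}, in the form \eqref{sandwich}, implies
\begin{equation}\label{mean form}
	\int_\lambda^{\lambda+1} \left| \frac{N(\tau) - C_{H,M}\tau^k - C}{\tau^{k-1}} - Q(\tau) \right| d\tau \to 0.
\end{equation}
In the same way, \eqref{series formula} implies \eqref{mean form} with $Q_0$ in place of $Q$, perhaps with another constant. Subtracting, we find that $\int_\lambda^{\lambda+1}|Q - Q_0 - \ell| \to 0$ for some constant $\ell$. Since $Q - Q_0$ is bounded, $f * (\mu - \mu_0) = f' * (Q - Q_0 - \ell) \to 0$ for all Schwartz $f$. By \eqref{difference}, this gives \eqref{decay}. \qed

\section{Proof of Proposition \ref{main term}: The outgoing wave}\label{ZERO}

\subsection{Geometrical optics}

For $b \in C^\infty(S)$, define a conormal distribution $\delta_b$ supported near $H$ by
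\[
	\delta_b(\exp_{x'} v) = \chi(|v|)\,(2\pi)^{-k}\int_{N^*_{x'}H} e^{i\langle v,\eta\rangle}\, b(x',\eta/|\eta|) \, d\eta, \qquad v \in N_{x'}H,
\]
where $\chi \in C_c^\infty((-r_0,r_0))$ equals $1$ near $0$. For $b = 1$ this is $\delta_H$.

Let $X = (0,\infty) \times S$, with measure $dt\,dz$. Let $\mathcal A$ be the span of the products $h(t)b(z)$ with $h \in C_c^\infty((0,\infty))$ and $b \in C^\infty(S)$. Define a linear map $W_\lambda : \mathcal A \to C^\infty(M)$ by
\[
	W_\lambda(hb) = \int h(t)e^{it\lambda}e^{-itP}\delta_b \, dt = \widehat h(P - \lambda)\delta_b.
\]
Taking $b = 1$, we have
\begin{equation}\label{parseval}
	\|W_\lambda h\|_{L^2(M)}^2 = \int |\widehat h(\tau - \lambda)|^2 \, dN(\tau).
\end{equation}
Let $\Theta = |\det dE|$. Off the focal set $\{\Theta = 0\}$, put
\[
	A = i^{-m}\,\Theta^{-1/2}.
\]
A \emph{box} is an open set $I \times V \subset X$, with $I$ an interval, which $E$ maps diffeomorphically onto its image $\Omega$. We write the inverse as $y(x) = (\phi(x),z(x))$. By Gauss' lemma,
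\begin{equation}\label{gauss}
	d\phi(x) = G^{\phi(x)}z(x).
\end{equation}

Put $\beta = (k-1)/2$, with the convention $i^p = e^{i\pi p/2}$. The following is the classical WKB expansion.

\begin{lemma}\label{wkb}
Let $a = hb$ be supported in a box. Then, uniformly on $M$,
\[
	W_\lambda a(x) = e^{i\lambda\phi(x)}\alpha(x,\lambda) + O((1 + |\lambda|)^{-\infty}).
\]
Here $\alpha$ is a symbol in $\lambda$ which vanishes for $\lambda \leq 1$ and for $x$ outside a compact subset of $\Omega$. As $\lambda \to +\infty$, modulo symbols of order $\beta - 2$,
\[
	\alpha(x,\lambda) = \Big(\frac{\lambda}{2\pi i}\Big)^{\beta}\Big(\alpha_0(x) + \frac{i}{\lambda}\alpha_1(x)\Big), \qquad \alpha_0(x) = (aA)(y(x)).
\]
\end{lemma}

\begin{proof}
We read this off from two standard facts about $u = e^{-itP}\delta_b$.
\begin{enumerate}
	\item[(a)] $u$ is a classical Lagrangian distribution on $\R \times M$ associated with $\Lambda = \{(t,-\tau;\tau G^t z) : \tau > 0,\ z \in S\}$, and its wavefront set lies where $z \in \supp b$. As $P$ has zero subprincipal symbol, the principal symbol of $u$ is transported by the flow. Its half-density part is a constant times $b(z)|\tau^{k-1}d\tau\,dz\,dt|^{1/2}$. See \cite[\S 1]{DG} and \cite[\S\S 25.2, 29.1]{Hor}.
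	\item[(b)] The Maslov index along a geodesic is its Morse index. That is, relative to the phase $\tau(\phi(x) - t)$ at a nonfocal point $(t,z)$, the Maslov factor of $u$ is a constant times $i^{-m(t,z)}$. See \cite{Arnold, Duis} and \cite[Chapter II]{GS}.
\end{enumerate}
By \eqref{gauss}, the part of $\Lambda$ over the box is the half $\tau > 0$ of the conormal bundle of $\{t = \phi(x)\}$. Thus, by \cite[\S 18.2]{Hor},
\[
	h(t)u(t,x) = \frac{1}{2\pi}\int e^{i\tau(\phi(x) - t)}\alpha(x,\tau)\,d\tau \mod C_c^\infty
\]
for a classical symbol $\alpha$ with the stated support. Fourier inversion in $t$ gives the first assertion. Since $dz\,dt = \Theta^{-1}dV_M$, facts (a) and (b) show that the leading term of $\alpha$ is $\kappa\tau^\beta (aA)(y(x))$, where $\kappa$ depends only on the dimensions. For a linear subspace of Euclidean space, $A = t^{-\beta}$, and stationary phase on the sphere in $(2\pi)^{-k}\int_{\R^k} e^{i\langle v,\eta\rangle}\widehat h(|\eta| - \lambda)\,d\eta$ gives $\kappa = (2\pi i)^{-\beta}$.
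\end{proof}

\subsection{Proof of Proposition \ref{main term}}

Apply Lemma \ref{wkb} to $a = h_0$ in the box $(0,r_0) \times S$. There $\phi = \dist(\cdot,H)$ and $m = 0$, so $\alpha_0$ is real. We claim that $\alpha_1$ is real too.

Let $u = e^{-itP}\delta_H$. By finite propagation speed, $\Re u = \cos(tP)\delta_H$ vanishes for $0 < t < \phi(x)$. Fix $x$ in the punctured tube, put $t = \phi(x) - s$, and let $s \downarrow 0$. For $s > 0$ and $p > -1$,
\[
	\int_0^\infty e^{i\lambda s}(\lambda/i)^p \, d\lambda = i\,\Gamma(p+1)s^{-p-1},
\]
and the Fourier transform of any symbol of order $p$ is $O(s^{-p-1})$. Hence
\begin{align*}
	\partial_t(h_0 u) &= \frac{1}{2\pi}\int e^{i\lambda s}(\lambda/i)\,\alpha(x,\lambda)\,d\lambda + O(1) \\
	&= \frac{i}{(2\pi)^{\beta+1}}\left( \frac{\Gamma(\beta+2)\alpha_0(x)}{s^{\beta+2}} + \frac{\Gamma(\beta+1)\alpha_1(x)}{s^{\beta+1}} \right) + O(s^{-\beta-1/2}).
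\end{align*}
The left side is purely imaginary, so $\alpha_1(x)$ is real.

It follows that $|\alpha_0 + i\alpha_1/\lambda|^2 = \alpha_0^2 + O(\lambda^{-2})$. Also $\int_M \alpha_0^2 = |S|\int h_0^2 = |S|/2\pi$. By \eqref{parseval},
\[
	\rho * dN(\lambda) = \|W_\lambda h_0\|^2 = \Big(\frac{\lambda}{2\pi}\Big)^{k-1}\Big(\frac{|S|}{2\pi} + O(\lambda^{-2})\Big) = c\lambda^{k-1} + O(\lambda^{k-3}). \qed
\]

\section{Proof of Propositions \ref{positivity} and \ref{local}: Interference of branches}\label{BRANCHES}

\subsection{A sum of squares}

Define an equivalence relation on $X$ by
\[
	(t,z) \approx (t',z') \quad\text{if}\quad G^t z = G^{t'}z' \ \text{ and } \ dG^t(T_z S) = dG^{t'}(T_{z'}S).
\]
The class of $(s,z)$ consists of the points $(s - t, G^t z) \in X$ with $z \in S\Sigma_t$, and $E$ is constant on each class. For $a \in C_c(X)$, let
\[
	B(a) = \int_M \ \sum_{\mathcal O \subset E^{-1}(x)} \Big| \sum_{y \in \mathcal O} a(y)A(y) \Big|^2 \, dV_M(x),
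\]
where $\mathcal O$ runs over the classes. By Sard's theorem, the sums are finite and avoid the focal set for almost every $x$. Clearly $B^{1/2}$ satisfies the triangle inequality.

\begin{lemma}\label{unfold}
For $a \in C_c(X)$, extended by zero to $\R \times S$,
\[
	B(a) = \int_S \ \sum_{t \,:\, z \in S\Sigma_t} i^{\sigma_t(z)}\sqrt{J_t(z)} \int \overline{a(s,z)}\,a(s - t, G^t z) \, ds \, dz.
\]
In particular, $B(a) = \|a\|_{L^2(X)}^2$ if $\supp a \subset (t_0,t_0 + r_0) \times S$ for some $t_0$.
\end{lemma}

\begin{proof}
Let $z \in S\Sigma_t$, $y = (s,z)$, and $y' = (s - t, G^t z)$. For every $s$ we have $dE_y = dE_{y'} \circ (\mathrm{id} \oplus dG^t)$. Comparing determinants and kernels gives
\begin{equation}\label{cocycle}
	\Theta(y) = J_t(z)\Theta(y'), \qquad m(y) = \sigma_t(z) + m(y').
\end{equation}
So $\overline{A(y)}A(y')\Theta(y) = i^{\sigma_t(z)}\sqrt{J_t(z)}$ off the focal set. Now expand the square in $B(a)$ and apply the area formula
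\[
	\int_M \sum_{E(y) = x} w(y) \, dV_M(x) = \int_X w\,\Theta
\]
to $w(y) = \overline{(aA)(y)}\sum_{y' \approx y}(aA)(y')$. This is legitimate because $w\Theta$ is bounded and compactly supported. The focal set has measure zero, being discrete on each line $z = \text{const}$, and the formula follows. In the last case of the lemma, only $t = 0$ contributes.
\end{proof}

\begin{remark}\label{maslov}
By \eqref{cocycle}, $i^{\sigma_t}\sqrt{J_t} = A(y')/A(y)$. By Lemma \ref{wkb}, this is the ratio of the principal symbols of $\delta_H$ and $e^{-itP}\delta_H$ at $G^t z$. The Maslov factor of \cite[Remark 5.11]{WX} is fixed by the same ratio.
\end{remark}

\subsection{Proof of Proposition \ref{positivity}}

For $h \in C_c^\infty((0,\infty))$, Lemma \ref{unfold} and \eqref{nu def} give
\begin{equation}\label{B nu}
	0 \leq B(e^{it\lambda}h) = (2\pi)^k \int e^{-it\lambda} \int \overline{h(s)}\,h(s - t) \, ds \, d\nu(t).
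\end{equation}
The right side is unchanged when $h$ is translated. Taking $\lambda = 0$, we see that $\nu$ is a distribution of positive type. The Bochner--Schwartz theorem \cite[Theorem IX.10]{RS} says that such a distribution is tempered and that its Fourier transform is a positive measure.

For $\nu_0$, refine $\approx$ by requiring also that $t - t'$ lie in the countable group $\langle\mathcal T\rangle$ generated by $\mathcal T$. This is again an equivalence relation. The same computation gives \eqref{B nu} with $\nu$ replaced by its restriction to $\langle\mathcal T\rangle$, which is $\nu_0$. \qed

\subsection{Proof of Proposition \ref{local}}

We will show that for every $a \in \mathcal A$,
\begin{equation}\label{key}
	D_\lambda(a) := (\lambda/2\pi)^{-\beta}\|W_\lambda a\|_{L^2(M)} - B(e^{it\lambda}a)^{1/2} \to 0.
\end{equation}
This suffices. Indeed, we may translate $h$ into $(0,\infty)$ without changing $|\widehat h|$. By \eqref{B nu} and Plancherel's theorem,
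\[
	B(e^{it\lambda}h) = (2\pi)^{k-1}\int |\widehat h(\tau - \lambda)|^2 \, d\mu(\tau),
\]
and by \eqref{B nu} this is bounded in $\lambda$. So \eqref{key} and \eqref{parseval} give the proposition.

\emph{Step 1: Away from caustics.} Let $\mathcal A_0 \subset \mathcal A$ consist of the finite sums $a = \sum_j a_j$ of products, each supported in a box. Denote the corresponding inverse maps by $y_j = (\phi_j,z_j)$. By Lemma \ref{wkb},
\begin{equation}\label{double sum}
	(\lambda/2\pi)^{-2\beta}\|W_\lambda a\|^2 = \sum_{j,l}\int e^{i\lambda(\phi_j - \phi_l)}\,(a_jA)(y_j)\,\overline{(a_lA)(y_l)} \, dV_M + o(1).
\end{equation}
The part of each integral over the open set $\{d\phi_j \neq d\phi_l\}$ tends to $0$. To see this, approximate the amplitude in $L^1$ by test functions supported in that set and integrate by parts.

At almost every point where $d\phi_j = d\phi_l$, the second derivatives agree as well, since the regular zeros of each $\partial_i(\phi_j - \phi_l)$ form a hypersurface. At such a point the graphs of $d\phi_j$ and $d\phi_l$ have the same tangent plane. By \eqref{gauss}, the tangent plane to the graph of $d\phi_j$ is spanned by the flow direction and $dG^{\phi_j}(T_{z_j}S)$. The latter is the kernel of the form $\xi \cdot dx$ on that plane, because this form is invariant under the flow, vanishes on $TS$, and equals $1$ on the flow direction. Hence $y_j \approx y_l$ at such a point. Conversely, $y_j \approx y_l$ implies $d\phi_j = d\phi_l$.

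We may therefore restrict each integral in \eqref{double sum} to $\{x : y_j(x) \approx y_l(x)\}$, at a cost of $o(1)$. The sum is then exactly $B(e^{it\lambda}a)$. This proves \eqref{key} for $a \in \mathcal A_0$.

\emph{Step 2: A bound valid at caustics.} Suppose $a \in \mathcal A$ is supported in $(t_0,t_0 + r_0) \times S$. Its translate $\tilde a(t,z) = a(t + t_0,z)$ is supported in the box $(0,r_0) \times S$, and $W_\lambda a = e^{it_0(\lambda - P)}W_\lambda\tilde a$. By unitarity, Step 1, and the last part of Lemma \ref{unfold},
\[
	\lim_{\lambda \to \infty}(\lambda/2\pi)^{-\beta}\|W_\lambda a\| = \|a\|_{L^2(X)} = B(e^{it\lambda}a)^{1/2}.
\]
A partition of unity in $t$ now shows that, for all $a \in \mathcal A$ supported in $(0,T) \times S$,
\begin{equation}\label{L2 bound}
	\limsup_{\lambda \to \infty}\Big( (\lambda/2\pi)^{-\beta}\|W_\lambda a\| + B(e^{it\lambda}a)^{1/2} \Big) \leq C_T\|a\|_{L^2(X)}.
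\end{equation}

\emph{Step 3: Density.} The nonfocal points of $(0,T) \times S$ form an open set of full measure, and this set is a union of boxes. So any $a \in \mathcal A$ supported in $(0,T) \times S$ is an $L^2$ limit of functions $a' \in \mathcal A_0$ supported there. By the triangle inequality, Step 1, and \eqref{L2 bound},
\[
	\limsup_{\lambda \to \infty}|D_\lambda(a)| \leq C_T\|a - a'\|_{L^2(X)}.
\]
The right side can be made arbitrarily small. This proves \eqref{key}, and completes the proof of Theorem \ref{main}. \qed

\section{Proof of Results in Sections \ref{implications} and \ref{examples}}\label{REST}

\subsection{Proof of Corollary \ref{equality}}

Since $|\widehat\rho| \leq 1$ and $\supp\widehat\rho \subset (-r_0,r_0)$,
\[
	\int \rho(T(\lambda - \tau)) \, d\mu(\tau) \leq T^{-1}|\nu|([-r_0T,r_0T]) \to 0 \qquad \text{as } T \to \infty,
\]
uniformly in $\lambda$. As $\rho(0) > 0$ and $dF = \mu$, the function $F$ is uniformly continuous. Now let $\epsilon \to 0$ in \eqref{sandwich}. Under the second hypothesis, $\nu = c\delta_0$ and so $Q = 0$. \qed

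\subsection{Proof of Proposition \ref{counterexample}}

The argument is a direct computation and does not use Theorem \ref{main}.

Let $K \subset [0,\pi]$ be a compact nowhere dense set of positive measure containing $0$ and $\pi$, with complementary intervals $I_1,I_2,\ldots$ in $[0,\pi]$. Let $\gamma_j$ be a smooth function equal to $0$ to the left of $I_j$ and to $1$ to its right, with $\gamma_j' > 0$ on $I_j$. Choose even integers $l_j \geq 2^{j+2}\|\gamma_j\|_{C^j}$ such that $(j+1)l_j$ divides $l_{j+1}$, and set
\[
	\gamma = \pi + 2\pi\sum_{j \geq 1}\gamma_j/l_j.
\]
Then $\gamma : [0,\pi] \to [\pi,3\pi/2]$ is smooth and strictly increasing. All its derivatives vanish on $K$, and $\gamma' > 0$ off $K$. Extend it to a smooth, even, $2\pi$-periodic function, and put
\[
	\kappa_l = \frac{1}{\pi}\int_0^\pi e^{il\gamma(s)}\sqrt{1 + \gamma'(s)^2} \, ds.
\]
On $K$, each $\gamma_j$ takes only the values $0$ and $1$, so $l_j\gamma \in 2\pi\Z + O(l_j/l_{j+1})$ there. Off $K$, the integral tends to $0$ as $l \to \infty$, as in Step 1 of the last proof. Hence
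\begin{equation}\label{no decay}
	\kappa_{l_j} \to |K|/\pi > 0.
\end{equation}

Consider the disjoint curves $H_0 = \{x_2 = 0\}$ and $H_1 = \{x_2 = \gamma(x_1)\}$ in the torus, and their union $H$. Use the eigenbasis $(2\pi)^{-1}e^{i\langle\xi,x\rangle}$, $\xi \in \Z^2$. The period over $H_0$ vanishes unless $\xi = (0,l)$. In that case it is $1$, and the period over $H_1$ is $\kappa_l$. Therefore
\[
	N_\times(\lambda) := N_H(\lambda) - N_{H_0}(\lambda) - N_{H_1}(\lambda) = 2\sum_{|l| \leq \lambda}\Re\kappa_l.
\]
A geodesic normal to $H_0$ is vertical. If it joins $H_0$ and $H_1$ in time $t$, then $\gamma(x_1) \equiv \pm t \pmod{2\pi}$. For each $t$, this leaves finitely many $x_1$ modulo $2\pi$. So geodesics joining the two components contribute to no $q(t)$, and the series $Q_0$ for $H$ is the sum of those for $H_0$ and $H_1$. The constants $C_{H,M}$ also add.

Suppose \eqref{series formula} held for each of $H_0$, $H_1$, and $H$. Its consequence \eqref{mean form}, with $Q_0$ in place of $Q$, would give $\int_\lambda^{\lambda+1}|N_\times - \ell| \to 0$ for some constant $\ell$. But $N_\times$ is constant between integers and jumps by $4\Re\kappa_l$ at each $l \geq 1$. So $\Re\kappa_l \to 0$, contradicting \eqref{no decay}. Hence \eqref{series formula} fails for one of these three submanifolds. \qed

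\begin{thebibliography}{SMM03}

\bibitem[Arn67]{Arnold} V. I. Arnold, \emph{On a characteristic class entering into conditions of quantization}, Funct. Anal. Appl. \textbf{1} (1967), 1--13.

\bibitem[Bru78]{Brug} R. W. Bruggeman, \emph{Fourier coefficients of cusp forms}, Invent. Math. \textbf{45} (1978), 1--18.

\bibitem[Cha26]{Chang} M. Chang, \emph{Refinements to the Kuznetsov formula for Laplace--Beltrami operators}, arXiv:2607.14261.

\bibitem[Dui76]{Duis} J. J. Duistermaat, \emph{On the Morse index in variational calculus}, Adv. Math. \textbf{21} (1976), 173--195.

\bibitem[DG75]{DG} J. J. Duistermaat and V. W. Guillemin, \emph{The spectrum of positive elliptic operators and periodic bicharacteristics}, Invent. Math. \textbf{29} (1975), 39--79.

\bibitem[GS77]{GS} V. Guillemin and S. Sternberg, \emph{Geometric asymptotics}, Amer. Math. Soc., 1977.

\bibitem[H\"or85]{Hor} L. H\"ormander, \emph{The analysis of linear partial differential operators III, IV}, Springer, 1985.

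\bibitem[Ivr80]{Ivrii} V. Ivrii, \emph{Second term of the spectral asymptotic expansion of the Laplace--Beltrami operator on manifolds with boundary}, Funct. Anal. Appl. \textbf{14} (1980), 98--106.

\bibitem[KWX25]{KWX} V. Kaloshin, E. L. Wyman, and Y. Xi, \emph{Kuznecov remainders and generic metrics}, arXiv:2507.06887.

\bibitem[Kuz80]{Kuz} N. V. Kuznecov, \emph{The Petersson conjecture for cusp forms of weight zero and the Linnik conjecture. Sums of Kloosterman sums}, Mat. Sb. \textbf{111} (1980), 334--383.

\bibitem[RS75]{RS} M. Reed and B. Simon, \emph{Methods of modern mathematical physics II}, Academic Press, 1975.

\bibitem[Saf88]{Safarov} Yu. G. Safarov, \emph{Asymptotics of the spectral function of a positive elliptic operator without a nontrapping condition}, Funct. Anal. Appl. \textbf{22} (1988), 213--223.

\bibitem[SV97]{SV} Yu. Safarov and D. Vassiliev, \emph{The asymptotic distribution of eigenvalues of partial differential operators}, Amer. Math. Soc., 1997.

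\bibitem[SZ16]{SZ} C. D. Sogge and S. Zelditch, \emph{Focal points and sup-norms of eigenfunctions}, Rev. Mat. Iberoam. \textbf{32} (2016), 971--994.

\bibitem[SMM03]{SMM} C. Sparber, P. A. Markowich, and N. J. Mauser, \emph{Wigner functions versus WKB-methods in multivalued geometrical optics}, Asymptot. Anal. \textbf{33} (2003), 153--187.

\bibitem[WX23]{WX} E. L. Wyman and Y. Xi, \emph{A two term Kuznecov sum formula}, Comm. Math. Phys. \textbf{401} (2023); arXiv:2204.13525.

\bibitem[Zel92]{Zel} S. Zelditch, \emph{Kuznecov sum formulae and Szeg\H{o} limit formulae on manifolds}, Comm. Partial Differential Equations \textbf{17} (1992), 221--260.

\end{thebibliography}

\end{document}
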